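\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\git}{/\!/}
\newcommand{\ham}{/\!/\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

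\title{Symplectic Resolutions of $T^*V\ham G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaledin, Lehn and Sorger conjectured that, for a representation $V$ of a semisimple group $G$, the Hamiltonian reduction $T^*V\ham G$ can have a symplectic resolution only if $V\git G$ is smooth. We prove this whenever the general $G$-orbit in $V$ is closed. We also show, by an example built from $\overline{T^*(\SL_3/U)}$, that it can fail otherwise. For any reductive group acting on a smooth affine variety with closed general orbit, we show that a symplectic resolution of the Hamiltonian reduction forces the quotient to have a small resolution. Resolutions are not assumed projective: we prove that an affine symplectic variety with a proper symplectic resolution also has a projective one.
\end{abstract}

\section{Introduction}

Let $G$ be a complex reductive group acting on a smooth affine variety $V$, and let $\mu:T^*V\to\mathfrak g^*$ be the moment map. The Hamiltonian reduction
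$$
T^*V\ham G:=\mu^{-1}(0)\git G,
$$
taken with its reduced structure, is an affine Poisson scheme. Many symplectic singularities arise in this way. One of them is the affine closure $\overline{T^*(\SL_n/U)}$, where $U$ is a maximal unipotent subgroup. Here $V$ is a space of quiver representations and $G=\prod_{k=2}^{n-1}\SL_k$ \cite{DKS}. Jia \cite{Jia} used this description to prove that $\overline{T^*(\SL_n/U)}$ has symplectic singularities, and he pointed out that resolutions are hard to construct when general linear groups are replaced by special linear ones. Gannon \cite{Gan} then showed that there is no symplectic resolution for $n\geq3$.

Some reductions by semisimple groups do have symplectic resolutions. For $G=\SL_n$ and $V=\mathfrak{sl}_n$ one is given by the Hilbert scheme of points, and for $G=\SL_2$ and $V=\mathfrak{sl}_2^{\oplus2}$ by O'Grady's resolution. In both cases $V\git G$ is an affine space. Kaledin, Lehn and Sorger \cite{KLS} proposed that this is a general rule; see also \cite[Conjecture 1.5]{FL26}.

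\begin{Conjecture}\label{conj}
Let $V$ be a representation of a semisimple group $G$. If $T^*V\ham G$ has a symplectic resolution, then $V\git G$ is smooth.
\end{Conjecture}

The corresponding statement for finite groups is due to Kaledin \cite{Ka03} and Verbitsky \cite{Ver}. For representations that are $2$-large in the sense of Schwarz, the conjecture follows from work of Bellamy and Schedler \cite{BS}. Fu and Liu \cite{FL26} recently proved a non-linear analogue for $2$-large actions. For a $2$-large representation the reduction is itself $\Q$-factorial and terminal, so it has no nontrivial crepant modification. The remaining representations include all those, such as the two above, for which a nontrivial resolution exists.

In this paper we settle Conjecture \ref{conj}. In section \ref{reduction}, we prove it whenever the action is \emph{stable}, meaning that the general orbit is closed, and also whenever $\dim T^*V\ham G=2\dim V\git G$ (Corollary \ref{kls}). By \cite{Pop}, the stable case covers every representation of a semisimple group whose general stabilizer is reductive, for example finite. Under the same hypotheses we prove, for every reductive $G$ and every smooth affine $V$, that
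\begin{equation}\label{implication}
T^*V\ham G\text{ has a symplectic resolution}\ \Longrightarrow\ V\git G\text{ has a small resolution}.
\end{equation}
In section \ref{counter}, we show that some such hypothesis is necessary: Conjecture \ref{conj} fails for a $14$-dimensional representation of $\SL_2\times\SL_3$.

The proof of \eqref{implication} compares $T^*V\ham G$ with the affine closure $\overline{T^*X_\sm}$, where $X=V\git G$. In section \ref{models}, we show that such affine closures are open subsets of crepant partial resolutions. Birational methods were applied to affine closures of cotangent bundles before, in \cite{FL25} and \cite{Kon}. In section \ref{twistor}, we show that one symplectic resolution forces every $\Q$-factorial terminalization to be smooth. This is a theorem of Namikawa \cite{Nam} when the resolution is projective, and we extend it to proper resolutions. In section \ref{base}, we combine the two results into a general smoothness criterion.

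\section{Affine Closures Are Open in Crepant Models}\label{models}

Varieties are irreducible, separated and defined over $\C$. We write $X_\sm$ for the smooth locus of $X$. For a quasi-affine variety $Z$ we write $\overline Z=\Spec\C[Z]$.

\begin{Definition}[\cite{Bea}]
A \emph{symplectic variety} is a normal variety $M$ with a symplectic form $\omega$ on $M_\sm$ which extends to a regular form on every resolution. A \emph{symplectic resolution} is a proper birational morphism $Y\to M$ from a smooth variety on which $\omega$ extends to a symplectic form.
\end{Definition}

A symplectic variety has canonical Gorenstein singularities \cite{Bea}. In particular, it is Cohen--Macaulay with rational singularities. By normality, the Poisson bracket is defined on all of $\cO_M$. For the rest of this section, $M$ is an affine symplectic variety of dimension $2n$.

\begin{Definition}
A divisorial valuation of $\C(M)$ is \emph{crepant} if it has a center on $M$ and the form $\omega^n$ has order zero along it. A \emph{crepant model} of $M$ is a normal variety, projective and birational over $M$, all of whose prime divisors are crepant. A \emph{minimal model} is a crepant model which is $\Q$-factorial and terminal.
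\end{Definition}

Crepant models are again symplectic varieties. We will use the following known facts.
\begin{enumerate}
\item[(F1)] If $W$ is a crepant model or a resolution of $M$, then $\C[W]=\C[M]$ and $H^i(W,\cO)=0$ for $i>0$. This holds because $W$ and $M$ have rational singularities.
\item[(F2)] The prime divisors on a minimal model, or on a symplectic resolution, are exactly the crepant valuations. This follows from properness and the definition of terminal singularities.
\item[(F3)] Every crepant model $W$ is dominated by a minimal model \cite[Corollary 1.4.3]{BCHM}. Over a $\Q$-factorial open subset of $W$, the exceptional locus has pure codimension one \cite[Corollary 2.63]{KM}. In particular, the morphism is an isomorphism over $W_\sm$.
\item[(F4)] The center of a crepant valuation on $M$, or on a crepant model, has codimension at most $2$. Indeed, realize the valuation by a divisor $E$ on a resolution. The restriction of $\omega$ to $E$ has rank $2n-2$ at a general point. By the functorial pull-back of reflexive forms on klt varieties \cite{Keb}, this restriction is generically pulled back from the center.
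\end{enumerate}

\begin{Proposition}\label{chart}
Let $Z$ be a smooth quasi-affine symplectic variety, and let $Z\to M$ be a birational morphism preserving the symplectic forms. Then $\C[Z]$ is finitely generated, and $\overline Z$ is isomorphic over $M$ to an open subset of a crepant model. Moreover, $\overline Z\setminus Z$ has codimension at least $2$.
\end{Proposition}

\begin{proof}
Choose a minimal model $W'$ of $M$. Every prime divisor of $Z$ is crepant, so by (F2) it is a prime divisor of $W'$. Since $Z$ and $W'$ are birational, $W'$ has only finitely many other prime divisors. Let $D$ be their sum. A rational function is regular on $Z$ exactly when its poles on $W'$ lie in $D$, so
\begin{equation}\label{union}
\C[Z]=\bigcup_{k\geq0}H^0(W',kD).
\end{equation}

For small rational $\epsilon>0$ the pair $(W',\epsilon D)$ is klt. The divisor $K_{W'}+\epsilon D=\epsilon D$ is big over $M$, because $W'\to M$ is birational. By \cite[Theorem 1.2]{BCHM}, the ring $\bigoplus_kH^0(W',kD)$ is finitely generated, and its $\Proj$ is the log canonical model $W$ of the pair over $M$. Thus $W$ is normal, projective and birational over $M$, and every prime divisor of $W$ is a prime divisor of $W'$. So $W$ is a crepant model.

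By \eqref{union}, the locus in $W$ where the section $1\in H^0(W',D)$ does not vanish is $\Spec\C[Z]$. Finally, $Z$ is open in the normal affine variety $\overline Z$ and has the same regular functions, so its complement contains no divisor \cite[Theorem 4.2]{Gro}.
\end{proof}

\section{A Proper Symplectic Resolution Gives a Projective One}\label{twistor}

We use the twistor deformations of Kaledin \cite{Ka08}, which were extended to singular varieties by Namikawa \cite{Nam}. We recall their construction in a form that makes local triviality evident and needs no projectivity.

Let $W$ be a symplectic variety. Give the sheaf $\cO_W[[t]][s^{\pm1}]$ the $t$-adically continuous Poisson bracket which extends that of $\cO_W$ and satisfies
$$
\{t,s\}=s,\qquad\{t,\cO_W\}=\{s,\cO_W\}=0.
$$
This sheaf is graded by the powers of $s$. Let $\cG$ be the sheaf of its graded Poisson automorphisms which fix $t$ and induce the identity on $\cO_W=\cO_W[[t]]/(t)$. For $k\geq1$, let $\cG_k\subset\cG$ consist of the automorphisms congruent to the identity modulo $t^k$.

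\begin{Lemma}\label{group}
We have $\cG/\cG_1\cong\cO_W^\times$. For $k\geq1$, the sheaf $\cG_k/\cG_{k+1}$ is isomorphic to $\cO_W$ and is central in $\cG/\cG_{k+1}$.
\end{Lemma}

\begin{proof}
Modulo $t$, an element of $\cG$ is determined by the unit $g$ by which it multiplies $s$. Conversely, given a unit $g$, let $\xi=g^{-1}\{g,\cdot\}$. This is a Poisson vector field, and for $f\in\cO_W$ we have
$$
\{e^{t\xi}f,\,gs\}=\big(-g\,\xi e^{t\xi}f+g\,\partial_te^{t\xi}f\big)s=0.
$$
So $f\mapsto e^{t\xi}f$, $s\mapsto gs$ defines an element of $\cG$.

Let $\phi\in\cG_k$. Modulo $t^{k+1}$, write $\phi(f)=f+t^k\delta(f)$ and $\phi(s)=(1+t^kh)s$. The coefficient of $t^{k-1}$ in the equation $\{\phi(f),\phi(s)\}=0$ is $k\delta(f)s$, so $\delta=0$. Hence modulo $t^{k+1}$ the map $\phi$ multiplies the part of degree $m$ by $1+mt^kh$, and it commutes with $\cG$. Every $h\in\cO_W$ occurs, as one sees by exponentiating the derivation $\{t^{k+1}h/(k+1),\cdot\}$.
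\end{proof}

\begin{Definition}
Let $L$ be a line bundle on $W$. A \emph{twistor deformation} of $(W,L)$ is a $\cG$-torsor which lifts the $\cO_W^\times$-torsor of $L$.
\end{Definition}

By Lemma \ref{group}, we can lift \v Cech cocycles on an affine cover one order at a time. So a twistor deformation exists if $H^2(W,\cO)=0$, and it is unique up to isomorphism if $H^1(W,\cO)=0$.

Twist $\cO_W[[t]][s^{\pm1}]$ by such a torsor. The part of degree zero is the structure sheaf of a formal deformation $\widehat W$ of $W$ over $\C[[t]]$, which is trivial Zariski locally. The part of degree one is a line bundle $\widehat L$ lifting $L$. A trivialization of the torsor over an open set $W_a$ gives a generator $s_a$ of $\widehat L$ and a retraction $\widehat W|_{W_a}\to W_a$. Let $\omega_a$ be the pull-back of $\omega$ along this retraction. Over the smooth locus, the Poisson bracket corresponds to the symplectic form $\omega_a\pm dt\wedge d\log s_a$, with a sign that depends only on conventions. Therefore
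\begin{equation}\label{cocycle}
\omega_a-\omega_b=\pm\,dt\wedge d\log(s_b/s_a).
\end{equation}

Now let $W$ be a crepant model of an affine symplectic variety $M$, and put $A=\Gamma(\widehat W,\cO)$. By (F1), $A$ is $t$-adically complete and flat over $\C[[t]]$, with $A/tA=\C[M]$. So $A$ is a quotient of a ring $\C[x_1,\dots,x_m][[t]]$, and hence it is noetherian and excellent \cite{Val}. Again by (F1), every line bundle on $W$ lifts to $\widehat W$. Grothendieck's theorems \cite[4.1.5, 5.1.4, 5.4.5]{EGA} now show that $\widehat W$ is the $t$-adic completion of a projective $A$-scheme $\cW$, and that coherent sheaves and their cohomology are the same on $\cW$ and on $\widehat W$. We write $\cW[1/t]$ for the open set where $t\neq0$.

The next lemma is due to Kaledin when $W$ is smooth; see \cite{Ka08,Nam}.

\begin{Lemma}\label{affine}
If $L$ is ample, then $\cW[1/t]\to\Spec A[1/t]$ is an isomorphism.
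\end{Lemma}

\begin{proof}
The morphism is projective and $\Gamma(\cW,\cO)=A$, so it suffices to show that its fibers over closed points are finite.

Let $W'\to W$ be the functorial resolution. Local vector fields on $W$ lift to $W'$ \cite[Corollary 4.7]{GKK}. The gluing maps of $\widehat W$ are exponentials of power series in vector fields, so they lift too. We obtain a locally trivial deformation $\widehat W'$ with a morphism to $\widehat W$. By (F1) it is algebraizable as above, and the resulting morphism $\cW'\to\cW$ is surjective, since it pushes $\cO$ forward to $\cO$. Because $\omega$ extends to $W'$, the forms $\omega_a$ are regular on the corresponding charts of $\widehat W'$. They satisfy \eqref{cocycle} there by density.

Suppose that some closed fiber is not finite. Then the corresponding fiber of $\cW'[1/t]$ contains an integral curve on which $\widehat L$ has positive degree. Let $\cC$ be the normalization of its closure. Closed points of $\Spec A[1/t]$ are finite over $K=\C((t))$, so $\cC$ is projective over $\C[[t]]$. Its generic fiber $C$ is a smooth curve over $K$.

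Let $\Omega^\bullet_\cC$ be the coherent sheaves of $t$-adically continuous differential forms on $\cC$ over $\C$. Pulling back \eqref{cocycle} to the completion of $\cC$, we get
$$
dt\wedge c_1(\widehat L)=0\quad\text{in }H^1(\cC,\Omega^2_\cC).
$$
On $C$, the product with $dt$ is an isomorphism $\Omega^1_{C/K}\to\Omega^2_\cC|_C$. So $c_1(\widehat L|_C)$ vanishes in $H^1(C,\Omega^1_{C/K})$. Then $\widehat L|_C$ has degree zero, which is a contradiction.
\end{proof}

\begin{Theorem}\label{proper}
Let $M$ be an affine symplectic variety which has a symplectic resolution, not necessarily projective. Then every minimal model of $M$ is smooth. In particular, $M$ has a projective symplectic resolution.
\end{Theorem}

\begin{proof}
Let $Y$ be a symplectic resolution and $W_0$ a minimal model. Cover $Y$ by affine open sets $Y_1,\dots,Y_r$. By Proposition \ref{chart} and (F3), each $Y_i$ is isomorphic over $M$ to an open subset of a minimal model $W_i$.

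First, we deform all these varieties together. Over a point of $M$ of codimension $2$, each of $Y,W_0,\dots,W_r$ is the minimal resolution of the two-dimensional local ring. So they all coincide over an open set $M^\circ\subset M$ whose complement has codimension at least $3$. Let $Y^\circ$ be the common preimage of $M^\circ$. By (F4), its complement in each of $Y,W_0,\dots,W_r$ has codimension at least $2$. Since $M$ is Cohen--Macaulay with rational singularities,
\begin{equation}\label{h1}
H^1(Y^\circ,\cO)=H^1(M^\circ,\cO)=0.
\end{equation}

Choose an ample line bundle $L_i$ on each $W_i$. All our varieties are $\Q$-factorial. After passing to powers, we may therefore assume that $L_i|_{Y^\circ}$ extends to a line bundle on each of them, which we still call $L_i$. Let $\widehat Y,\widehat W_0,\dots,\widehat W_r$ be the twistor deformations defined by the single line bundle $L_0$. By \eqref{h1}, we can identify their restrictions to $Y^\circ$. For the same reason, the lifts of any $L_i$ to these deformations are isomorphic over $Y^\circ$.

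The deformations are locally trivial and the varieties are normal, so sections of line bundles extend uniquely across the complement of $Y^\circ$. Hence all the deformations have the same ring $A$ of global functions, and
\begin{equation}\label{same}
\widehat Y|_{Y_i}\cong\widehat W_i|_{Y_i}\ \text{ over }A,\qquad
\bigoplus_{k\geq0}\Gamma(\cW_i,\widehat L_i^{\,k})\cong\bigoplus_{k\geq0}\Gamma(\cW_0,\widehat L_i^{\,k}).
\end{equation}
By Lemma \ref{affine}, $\cW_0[1/t]=\Spec A[1/t]$. So after inverting $t$, the last ring in \eqref{same} is the symmetric algebra of an invertible $A[1/t]$-module. Taking $\Proj$, we obtain
\begin{equation}\label{generic}
\cW_i[1/t]=\Spec A[1/t]\qquad\text{for all }i.
\end{equation}

Next, we show that $A[1/t]$ is regular. Let $J=(f_1,\dots,f_m)\subset A$ be the ideal of the closure of the singular locus of $\Spec A[1/t]$. For $i\geq1$, the scheme $\cW_i$ is regular in a neighborhood of $Y_i$. By \eqref{generic}, the zero set of $J$ in this neighborhood is contained in $\{t=0\}$. So by \eqref{same} there is an integer $k$ such that $t^k\in J\cO_{\widehat Y}$.

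Let $C^\bullet$ be the \v Cech complex of $\cO_{\widehat Y}$ for the cover $(Y_i)$. Its terms are $t$-adically complete and have no $t$-torsion, so by (F1) it is a finite resolution of $A$. In each ring $C^j[1/t]$ the elements $f_1,\dots,f_m$ generate the unit ideal, so their Koszul complex on $C^j[1/t]$ is acyclic. Their Koszul complex on $A[1/t]$ is then acyclic as well. Thus $JA[1/t]=A[1/t]$, and $A[1/t]$ is regular.

Finally, let $B$ be the completed local ring of $W_0$ at a closed point. By local triviality, the completed local ring of $\cW_0$ at that point is $B[[t]]$. Since $\cW_0$ is excellent and $\cW_0[1/t]$ is regular, the ring $B[[t]][1/t]$ is regular. It is faithfully flat over $B$, so $B$ is regular.
\end{proof}

\section{The Base of a Cotangent Chart Is Smooth}\label{base}

\begin{Lemma}\label{commute}
Let $f$ and $g$ be Poisson commuting holomorphic functions on a complex symplectic manifold $(B,\omega)$. Then their common zero set is not a nonempty symplectic submanifold of codimension $2$.
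\end{Lemma}

\begin{proof}
Let $\dim B=2n$, and suppose that the zero set $S$ is such a submanifold. After shrinking $B$ around a point of $S$, all nonempty fibers of $F=(f,g):B\to\C^2$ have pure dimension $2n-2$. Let $\chi\geq0$ be a smooth function with compact support which does not vanish identically on $S$. The integral
$$
I(c)=\int_{F^{-1}(c)}\chi\,\omega^{n-1}\wedge\overline\omega^{\,n-1},
$$
in which the fibers are counted with multiplicity, is continuous in $c\in\C^2$ \cite[\S3.3]{King}. We have $I(0)\neq0$ because $S$ is symplectic.

On the other hand, $\{f,g\}=0$ means that $df\wedge dg\wedge\omega^{n-1}=0$. So $\omega^{n-1}$ restricts to zero on $F^{-1}(c)$ for every regular value $c$. Regular values are dense, so $I(0)=0$, a contradiction.
\end{proof}

\begin{Theorem}\label{smooth}
Let $X$ be a normal $\Q$-factorial variety and $M$ an affine symplectic variety. Suppose that there is a birational morphism $T^*X_\sm\to M$ preserving the symplectic forms. If $M$ has a symplectic resolution, then $X$ is smooth.
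\end{Theorem}

\begin{proof}
We may assume that $X$ is affine. By Proposition \ref{chart}, the affine closure
$$
P:=\overline{T^*X_\sm}
$$
is an open subset of a crepant model of $M$, and $P\setminus T^*X_\sm$ has codimension at least $2$. Scaling the cotangent fibers gives a nonnegative grading of $\C[P]$ with $\C[P]_0=\C[X]$. Let $p:P\to X$ be the corresponding morphism. Localizing at functions which vanish on the singular locus of $X$, we see that $p^{-1}(X_\sm)=T^*X_\sm$.

Pull-back identifies the divisor class groups of $X$, of $T^*X_\sm$ and of $P$. So every Weil divisor on $P$ has a multiple linearly equivalent to the pull-back of a Cartier divisor on $X$. Thus $P$ is $\Q$-factorial.

By (F3) and Theorem \ref{proper}, $P$ has a projective symplectic resolution. Suppose that it is not an isomorphism. Then by (F3) it has an exceptional divisor. By (F4), the image $\Sigma$ of this divisor has codimension exactly $2$. Since the divisor is crepant, $\Sigma$ lies in the singular locus of $P$, and hence over the singular locus of $X$.

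As $X$ is normal, we can choose $f,g\in\C[X]$ which vanish on its singular locus and have no common zero divisor on $X$. Their pull-backs to $P$ Poisson commute. Their common zero set in $P$ contains $\Sigma$ and contains no divisor, so it coincides with $\Sigma$ near a general point of $\Sigma$.

The variety $P$ has canonical singularities. So near a general point of $\Sigma$ it is analytically isomorphic to $B/\Gamma$, where $B$ is a ball in $\C^2\times\C^{\dim P-2}$ and $\Gamma\subset\SL_2$ is a nontrivial finite group acting on the first factor \cite[Corollary 1.14]{Reid}. The preimage of $\Sigma$ is the fixed locus $B^\Gamma$. The pull-back of the symplectic form extends across $B^\Gamma$ to a $\Gamma$-invariant form on $B$, which is symplectic because it is nondegenerate in codimension one. The fixed locus of a finite group of symplectomorphisms is a symplectic submanifold. This contradicts Lemma \ref{commute}.

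So $P$ is smooth. The variety $X=\Spec\big(\C[P]/\C[P]_{>0}\big)$ is the fixed locus of a $\C^*$-action on $P$, and hence it is smooth too.
\end{proof}

\begin{Corollary}\label{contraction}
Let $X$ be a normal variety, and let $T^*X_\sm\to M$ be a birational morphism, preserving the symplectic forms, to an affine symplectic variety which has a symplectic resolution. Let $X\dashrightarrow X'$ be a birational map to a normal $\Q$-factorial variety whose inverse contracts no divisor. Then $X'$ is smooth.
\end{Corollary}

\begin{proof}
By hypothesis every prime divisor of $X'$ is a prime divisor of $X$. So the rational map $T^*X'_\sm\dashrightarrow M$ is regular in codimension one. Since $M$ is affine, it is regular everywhere, and Theorem \ref{smooth} applies.
\end{proof}

\section{The Conjecture Holds for Stable Actions}\label{reduction}

Let a reductive group $G$, not necessarily connected, act on a smooth affine variety $V$. Let $\pi:V\to X=V\git G$ be the quotient. The reduction $T^*V\ham G$ maps to $X$. It may be reducible or non-normal. By a symplectic resolution of a reduced Poisson scheme we mean a proper birational Poisson morphism to it from a disjoint union of smooth symplectic varieties. Such a morphism resolves each irreducible component.

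\begin{Lemma}\label{principal}
There is a Poisson morphism $q:T^*X_\sm\to T^*V\ham G$ which is birational onto the closure $M'$ of its image. If the action is stable, or if $\dim T^*V\ham G=2\dim X$, then $M'$ is an irreducible component of $T^*V\ham G$.
\end{Lemma}

\begin{proof}
A function on $T^*V$ of degree $k$ along the fibers is a symmetric $k$-derivation of $\C[V]$. If it is $G$-invariant, it restricts to a symmetric $k$-derivation of $\C[X]$, and so it gives a function on $T^*X_\sm$. Restriction of multiderivations preserves products and Poisson brackets. It kills the invariants in the ideal generated by $\mu$, because $\mathfrak g$ annihilates $\C[X]$. This defines $q$. On points, $q$ sends a covector $\xi$ at $\pi(v)$ to the class of the covector $\pi^*\xi$ at $v$.

Choose a nonempty affine open set $X^\circ\subset X_\sm$ over which $\pi$ is smooth. Every vector field on $X^\circ$ lifts to the affine variety $\pi^{-1}(X^\circ)$, and by averaging it has an invariant lift. Vector fields generate $\C[T^*X^\circ]$ over $\C[X^\circ]$, so $q$ is a closed embedding over $X^\circ$. This proves the first statement, and shows that $\dim M'=2\dim X$. In particular, $M'$ is a component when $\dim T^*V\ham G=2\dim X$.

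If the action is stable, we may shrink $X^\circ$ so that the fibers of $\pi$ over it are single orbits. Then every point of $\mu^{-1}(0)$ over $X^\circ$ has the form $\pi^*\xi$. So $q$ is surjective over $X^\circ$, and $M'$ contains a nonempty open subset of $T^*V\ham G$.
\end{proof}

\begin{Theorem}\label{main}
If $M'$ has a symplectic resolution, then $V\git G$ has a projective resolution which is an isomorphism in codimension one. This applies in particular when $T^*V\ham G$ has a symplectic resolution and either the action is stable or $\dim T^*V\ham G=2\dim V\git G$.
\end{Theorem}

\begin{proof}
Let $M$ be the normalization of $M'$. The resolution factors through $M$ and is an isomorphism over the complement of a subset of codimension at least $2$. So $M$ is an affine symplectic variety with a symplectic resolution. The morphism $q$ lifts to a birational morphism $T^*X_\sm\to M$. It is Poisson, so it preserves the symplectic forms.

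By \cite{BGLM}, a reductive quotient of a smooth affine variety is of klt type. So by \cite[Corollary 1.4.3]{BCHM} there is a projective birational morphism $X'\to X$, with no exceptional divisor, such that $X'$ is normal and $\Q$-factorial. By Corollary \ref{contraction}, $X'$ is smooth. The last statement follows from Lemma \ref{principal}.
\end{proof}

\begin{Corollary}\label{kls}
Let $V$ be a representation of a reductive group $G$ whose identity component $G^0$ is semisimple. Assume that the action is stable, or that $\dim T^*V\ham G=2\dim V\git G$. If $T^*V\ham G$ has a symplectic resolution, then $\C[V]^G$ is a polynomial ring.
\end{Corollary}

\begin{proof}
The ring $\C[V]^{G^0}$ is factorial, because $G^0$ is connected and has no nontrivial characters. So the finite quotient $X=V\git G$ of $V\git G^0$ is $\Q$-factorial \cite[Lemma 5.16]{KM}. The resolution in Theorem \ref{main} has no exceptional divisor, so it is an isomorphism \cite[Corollary 2.63]{KM}. Thus $\C[V]^G$ is regular. Being positively graded, it is a polynomial ring.
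\end{proof}

\begin{Remark}
For finite $G$, Corollary \ref{kls} gives another proof of the theorem of Kaledin and Verbitsky. Its converse is false already for Weyl groups of type $D_4$ \cite{GK}. We do not determine which representations with a polynomial ring of invariants give reductions with symplectic resolutions.
\end{Remark}

Theorem \ref{main} also has consequences when $G$ has characters. Here and in \eqref{implication}, a resolution is called small if it has no exceptional divisor.

\begin{Corollary}\label{quiver}
Let $Q$ be a quiver and $d$ an indivisible dimension vector such that $Q$ has a simple representation of dimension $d$. Then the moduli space of semisimple representations of $Q$ of dimension $d$ has a small projective resolution.
\end{Corollary}

\begin{proof}
Let $V$ be the space of representations and $G=\big(\prod_i\mathrm{GL}_{d_i}\big)/\C^*$. Since $d$ is indivisible, there is a character $\theta$ of $G$ for which semistability and stability agree on $T^*V$. The quiver variety $\mu^{-1}(0)\git_\theta\,G$ is then smooth, symplectic and projective over $T^*V\ham G$ \cite{Nak}. A representation of the double quiver whose restriction to $Q$ is simple is itself simple. So this morphism is an isomorphism over the open set of such representations, which is a dense open subset of $M'$. Hence a component of the quiver variety is a symplectic resolution of $M'$, and Theorem \ref{main} applies.
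\end{proof}

\begin{Remark}
For symmetric quivers, Reineke \cite{Rei} constructed such resolutions by varying the stability condition, and proved that they are small in the stronger sense of intersection cohomology. Corollary \ref{quiver} needs no symmetry.
\end{Remark}

\section{A Counterexample in $\so_8$}\label{counter}

We recall Jia's description of $\overline{T^*(\SL_3/U)}$ \cite[\S3]{Jia}. Give $\C^8=\C^4\oplus(\C^4)^*$ its natural symmetric form $(\ ,\ )$, and identify $\so_8$ with $\bigwedge^2\C^8$. As a symplectic representation of $\SL_2$,
$$
T^*\Hom(\C^2,\C^4)=\Hom(\C^2,\C^8)=\{(v_1,v_2)\mid v_1,v_2\in\C^8\}.
$$
Up to nonzero scalars, the moment map $\mu_0$ for $\SL_2$ is the Gram matrix of $(v_1,v_2)$, viewed in $\mathrm{Sym}^2\C^2=\mathfrak{sl}_2$, and the moment map for $\mathrm{SO}_8$ is $v_1\wedge v_2$. The reduction by $\SL_2$ consists of the bivectors $v_1\wedge v_2$ with zero Gram matrix. It is the closure $\overline{\cO}_{\min}$ of the minimal nilpotent orbit, and it is isomorphic to $\overline{T^*(\SL_3/U)}$.

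We now add a summand which leaves the ring of invariants unchanged but relaxes the equation $\mu_0=0$, in the manner of Kraft and Procesi \cite{KP}. Let
$$
G=\SL_2\times\SL_3,\qquad V=\Hom(\C^2,\C^4)\oplus\Hom(\C^2,\C^3),
$$
where $\SL_2$ acts on $\C^2$, $\SL_3$ acts on $\C^3$, and $G$ acts trivially on $\C^4$.

\begin{Lemma}\label{cone}
The moment map for $\mathrm{SO}_8$ identifies $T^*V\ham G$ with
$$
N=\{v_1\wedge v_2\mid(v_1,v_1)(v_2,v_2)=(v_1,v_2)^2\}\subset\so_8.
$$
\end{Lemma}

\begin{proof}
A point of $T^*V$ is a tuple $(v_1,v_2,a,b)$ with $a\in\Hom(\C^2,\C^3)$ and $b\in\Hom(\C^3,\C^2)$. The moment map for $\SL_3$ vanishes when $ab$ is scalar. Since $ab$ has rank at most $2$, this means $ab=0$. Then $e=ba$ satisfies $e^2=0$, and the moment map equation for $\SL_2$ says that $\mu_0(v_1,v_2)$ is a fixed nonzero multiple of $e$.

Every $e\in\mathfrak{sl}_2$ with $e^2=0$ arises in this way. Indeed, write $e=u\otimes\varphi$ with $\varphi(u)=0$. Choose $w\in\C^3$ and $\psi\in(\C^3)^*$ with $\psi(w)=1$, and take $a=w\otimes\varphi$ and $b=u\otimes\psi$.

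By the first fundamental theorem of invariant theory, the $\SL_3$-invariants of $(a,b)$ are generated by the entries of $ba$. So the reduced quotient $\mu^{-1}(0)\git\SL_3$ is the variety of pairs $(v_1,v_2)$ for which $\mu_0(v_1,v_2)$ is nilpotent, that is, for which the Gram determinant vanishes. By the same theorem for $\SL_2$, its quotient by $\SL_2$ is its image under $(v_1,v_2)\mapsto v_1\wedge v_2$.
\end{proof}

\begin{Theorem}
For this representation, $T^*V\ham G$ has a projective symplectic resolution and $V\git G$ is singular. So Conjecture \ref{conj} is false without a further hypothesis.
\end{Theorem}

\begin{proof}
The group $\SL_3$ has a dense orbit in $\Hom(\C^2,\C^3)$. Hence $V\git G=\Hom(\C^2,\C^4)\git\SL_2$. This is the Pl\"ucker quadric cone in $\bigwedge^2\C^4$, which is singular at the origin.

Let $Q^6\subset\mathbb P^7$ be the quadric of isotropic lines in $\C^8$. Then
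$$
T^*Q^6=\{(\ell,\alpha)\mid\ell\in Q^6,\ \alpha\in\ell\wedge\ell^\perp\},
$$
and its moment map $(\ell,\alpha)\mapsto\alpha$ is projective and Poisson. The fiber over a nonzero bivector $v_1\wedge v_2$ is the set of lines in the radical of the plane spanned by $v_1$ and $v_2$. So the image is $N$. The fiber is a single point when the Gram matrix has rank one, so $T^*Q^6\to N$ is birational. The identification in Lemma \ref{cone} is given by a moment map, so it is Poisson too. Therefore $T^*Q^6$ is a symplectic resolution of $T^*V\ham G$.
\end{proof}

\begin{Remark}
Here $N$ is the closure of the nilpotent orbit with Jordan type $(3,1^5)$, and it has dimension $12$. The subvariety $M'$ of Lemma \ref{principal} is $\overline{\cO}_{\min}\cong\overline{T^*(\SL_3/U)}$, of dimension $10=2\dim V\git G$. It lies in the singular locus of $N$, and by Theorem \ref{main} it has no symplectic resolution of its own.
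\end{Remark}

\end{document}
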